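\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\diam{\operatorname{diam}}
\def\ind{\operatorname{ind}}
\def\capa{\operatorname{cap}}
\def\sing{\operatorname{sing}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\Speiser{\mathcal{S}}
\def\EL{\mathcal{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}
\title{Prime ends and escaping points on the boundary of a basin of an entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a transcendental entire function with finitely many singular values and let $U$ be an unbounded immediate attracting or parabolic basin of $f$. We prove that escaping points are dense in $\partial U$ and that they form a set of Hausdorff dimension at least $1$ near every point of $\partial U$. Nothing is assumed about the order of $f$, the orbits of the singular values or the accessibility of $\infty$. The main step holds for all entire functions bounded on a curve tending to $\infty$, and hence throughout the Eremenko--Lyubich class: a conformal map from a component of an attracting or parabolic basin onto the unit disk extends continuously to every finite boundary point.
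\end{abstract}

\section{Introduction}\label{intro}
For a transcendental entire function $f$ we write $F(f)$ for the \emph{Fatou set}, where the iterates $f^n$ are normal, $J(f)=\C\setminus F(f)$ for the \emph{Julia set} and $I(f)$ for the \emph{escaping set}, where $f^n\to\infty$. We refer to \cite{Bergweiler1993} for background. A component of $F(f)$ which lies in the basin of an attracting or parabolic cycle will be called a \emph{basin component}, and an \emph{immediate basin} if it is periodic. Such components are simply connected. Boundaries and closures are taken in $\C$, and $\dim$ stands for Hausdorff dimension.

Let $\sing(f^{-1})$ be the set of critical and finite asymptotic values of $f$. The function belongs to the \emph{Eremenko--Lyubich class} $\EL$ if this set is bounded, and to the \emph{Speiser class} $\Speiser$ if it is finite. It is \emph{hyperbolic} if the closure of $\sing(f^{-1})$ is a compact subset of the union of the attracting basins.

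The boundary of a bounded immediate basin $U$ does not meet $I(f)$. For unbounded $U$, the set $\partial U\cap I(f)$ has been studied when the singular orbits are under control. Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ} proved that it has dimension $1$ for attracting cycles of $\lambda e^z$ of period at least $2$. Bergweiler and Ding \cite{BD} obtained the same value for a class of hyperbolic functions of finite order in $\Speiser$, and gave an example of period $2$ where the dimension is $2$. Jov\'e and Fagella \cite[Theorem~D]{JF} showed that escaping points are dense in $\partial U$ if $\infty$ is accessible from $U$ and the postsingular set is suitably separated from $\partial U$. They point out that without such conditions it is open whether $\partial U$ contains even one escaping point. For lower bounds on the dimension of the non-escaping part of $\partial U$, see \cite{BKMPZ}.

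We answer this question for all basins in the Speiser class.

\begin{theorem}\label{thm1}
Let $f\in\EL$ and suppose that $\sing(f^{-1})$ has no limit point in $J(f)$. Let $U$ be an unbounded immediate attracting or parabolic basin of $f$. Then $\partial U\cap I(f)$ contains uncountably many pairwise disjoint, unbounded, closed connected sets. Moreover, if an open disk $\Delta$ meets $\partial U$, then $\Delta\cap\partial U\cap I(f)$ contains a non-degenerate continuum. In particular,
\begin{equation}\label{dim}
\dim(\Delta\cap\partial U\cap I(f))\geq 1 .
\end{equation}
\end{theorem}

The hypothesis holds for every $f\in\Speiser$ and for every hyperbolic $f$. So for these functions an immediate basin is bounded if and only if its boundary misses $I(f)$. Singular values may lie on $\partial U$, and their orbits may be recurrent or dense in $J(f)$. By \cite{BKZ,BD}, the bound \eqref{dim} is sharp.

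The difficulty is that, without expansion, remote parts of $U$ could conceivably accumulate on each other. One then cannot tell which branches of $f^{-1}$ preserve $\partial U$. Our second result excludes this, for a much larger class of functions. Let $\D$ be the unit disk, $\T=\partial\D$, and let $\varphi\colon\D\to V$ be conformal. For $\xi\in\T$ we put
\[
X_\xi:=\{x\in\C\colon \varphi(\zeta_n)\to x\ \text{for some sequence}\ \zeta_n\to\xi\ \text{in}\ \D\}.
\]
This is the finite part of the \emph{impression} of the prime end $\xi$.

\begin{theorem}\label{thm2}
Let $f$ be a transcendental entire function which is bounded on a curve tending to $\infty$. Let $V$ be a basin component of $f$ and let $\varphi\colon\D\to V$ be conformal.
\begin{itemize}
\item[$(a)$] The map $\varphi^{-1}$ has a continuous extension $\Theta\colon\overline V\to\overline\D$. Equivalently, the sets $X_\xi$ are pairwise disjoint.
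\item[$(b)$] If $V'\neq V$ is a basin component, or a component of $F(f)$ which is eventually mapped to a Siegel disk, then $\Theta$ is constant on $\partial V\cap\partial V'$.
\item[$(c)$] If $V$ is periodic and unbounded, then $\Theta$ extends to a continuous map $\C\to\overline\D$ which is constant on each component of $\C\setminus\overline V$.
\end{itemize}
\end{theorem}

Every $f\in\EL$ is bounded on a curve tending to $\infty$, namely on the boundary of a tract \cite{EL}. So is every function with a finite asymptotic value. For invariant components from which $\infty$ is accessible, the disjointness of the sets $X_\xi$ is due to Jov\'e and Fagella \cite[Theorem~A]{JF}, for arbitrary $f$. They cut the plane along curves in $V$ tending to $\infty$, building on Baker and Dom\'inguez \cite{BaDo1}. Theorem~\ref{thm2} needs no such curves. It may also be compared with the theorem of Roesch and Yin \cite{RY} that bounded basin components of polynomials are Jordan domains. For an unbounded immediate basin the map $\varphi$ never extends continuously to $\overline\D$, by \cite{BW}, but $(a)$ says that its inverse does extend.

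A point of $J(f)$ is \emph{buried} if it lies on the boundary of no component of $F(f)$. Makienko's conjecture says that a rational function has buried points unless its second iterate has a completely invariant Fatou component; see \cite{BaDo2} for the transcendental problem. Part $(b)$ has the following consequence.

\begin{corollary}\label{cor}
Let $f$ and $V$ be as in Theorem~\ref{thm2}. Then either $\partial V$ is nowhere dense in $J(f)$, or $V$ is completely invariant and is the only basin component of $f$.
\end{corollary}

The proof of Theorem~\ref{thm1} also describes the periodic points on $\partial U$, apart from those in finitely many cycles of impressions.

\begin{theorem}\label{thm3}
Let $f$ and $U$ be as in Theorem~\ref{thm1}, with $U$ of period $p$. There is a finite set $\Xi\subset\T$ with the following property. If $x\in\partial U$ is periodic and its orbit under $f^p$ avoids $\Theta^{-1}(\Xi)$, then $x$ is repelling and accessible from $U$, and all other points of $X_{\Theta(x)}$ escape.
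\end{theorem}

We do not know whether Theorem~\ref{thm1} holds for all entire functions, or for Siegel disks in $\Speiser$. Nor do we obtain upper bounds for the dimension like those in \cite{BKZ,BD}.

The new idea is a bound for the winding of a basin about a boundary point $a$. An arc which realizes almost all of this winding can be closed up so that no point has negative winding number. The argument principle then shows that its image winds about $a$ roughly twice as often, and this forces the winding to be bounded. We carry this out in \S\ref{winding}, after collecting known results in \S\ref{prelim}. Theorem~\ref{thm2} and Corollary~\ref{cor} are proved in \S\ref{proof2}. In \S\ref{branches} we use $\Theta$ to transfer inverse branches from the disk to the plane, and in \S\ref{impressions} we determine the dynamics on the corresponding impressions. Contraction of the hyperbolic metric near an impression is used there in a similar way as in \cite{JF}. Theorem~\ref{thm1} is proved in \S\S\ref{proof1a}--\ref{proof1b} and Theorem~\ref{thm3} in \S\ref{proof3}.

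\section{Preliminaries}\label{prelim}
We write $D(a,r)$ for the open disk of radius $r$ about $a$ and $\ind(c,w)$ for the winding number of a closed curve $c$ about $w$. Winding numbers are invariant under orientation preserving homeomorphisms of $\C$. Geodesics are hyperbolic geodesics.

Let $\varphi\colon\D\to V$ be conformal. We use the following facts from \cite{Pommerenke}. The angular limit $\varphi(\xi)$ exists and is finite for almost all $\xi\in\T$. The harmonic measure $\omega(z,\cdot,V)$ is the image of that of $\D$ under $\varphi$. It has no atoms, and it is positive on every open disk that meets $\partial V$. If $\varphi$ has a limit along a curve ending at $\xi$, then this is the angular limit, and every accessible point of $\partial V$ is an angular limit.

\begin{lemma}\label{la-cap}
Let $E\subset\T$ be a compact set of positive logarithmic capacity. There is a constant $C(E)$ such that every univalent function $\Phi\colon\D\to\C$ has, at some $\theta\in E$, an angular limit with $|\Phi(\theta)-\Phi(0)|\leq C(E)|\Phi'(0)|$.
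\end{lemma}

Indeed, the function $\Psi(z)=\Phi'(0)/(\Phi(1/z)-\Phi(0))=z+O(1)$ is univalent for $|z|>1$. It therefore has angular limits outside a set of capacity zero and satisfies $\capa\Psi(E)\geq(\capa E)^2$; see \cite[Chapter~9]{Pommerenke}. So $\Psi(E)$ lies in no disk of radius less than $(\capa E)^2$.

The next result is due to Baker and Weinreich \cite{BW}.

\begin{lemma}\label{la-BW}
If $U$ is an unbounded immediate basin of a transcendental entire function, then $\infty$ lies in the impression of every prime end of $U$. Thus $X_\xi\cup\{\infty\}$ is compact and connected for all $\xi\in\T$.
\end{lemma}

For an invariant immediate basin $U=\varphi(\D)$, the map $g=\varphi^{-1}\circ f\circ\varphi$ is an inner function. Its iterates converge locally uniformly to the Denjoy--Wolff point $\zeta_0\in\overline\D$. The boundary map of $g$ is ergodic and recurrent with respect to Lebesgue measure, in the parabolic as well as the attracting case; see \cite{Aaronson,DM} and the account in \cite{JF}. We need this in the following form.

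\begin{lemma}\label{la-rec}
Let $T\subset\T$ be an arc. Then for almost all $\xi\in\T$ there are infinitely many $n$ such that the radial limit of $g^n$ at $\xi$ exists and lies in $T$.
\end{lemma}

Finally, we state the expansion estimate of Eremenko and Lyubich \cite[\S2]{EL}.

\begin{lemma}\label{la-EL}
Let $f\in\EL$, with $\overline{\sing(f^{-1})}\cup\{f(0)\}\subset D(0,R)$. Then every local holomorphic solution $G$ of $f(e^{G(w)})=e^w$ in the half-plane $\re w>\log R$ extends to this half-plane and satisfies $|G'(w)|\leq 4\pi/(\re w-\log R)$.
\end{lemma}

\section{The winding of a basin}\label{winding}
We begin with three lemmas. The first one provides the sign that is needed in the argument principle.

\begin{lemma}\label{la-pos}
Let $k\in\N$ and let $\gamma$ be a simple arc in $\C\setminus\{0\}$. Suppose that a continuous argument along $\gamma$ equals $0$ at the initial point, equals $2\pi k$ at the terminal point, and lies strictly between these values elsewhere. Let $c$ be the closed curve formed by $\gamma$ and the segment of the positive real axis between its endpoints. Then $\ind(c,w)\geq0$ for all $w\notin c$.
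\end{lemma}
\begin{proof}
Under the logarithm, $\gamma$ becomes a simple arc which crosses the strip $0<\im\zeta<2\pi k$ from bottom to top. Continue it to the left along the upper edge, down the line $\re\zeta=\log\delta$, and back along the lower edge. For small $\delta>0$ this gives a positively oriented Jordan curve $\tilde c$. As a cycle, $\exp\tilde c$ differs from $c$ by a multiple of the circle $|z|=\delta$. So if $|w|>\delta$ and $w\notin\gamma\cup[0,\infty)$, then $\ind(c,w)$ is the number of solutions of $e^\zeta=w$ inside $\tilde c$. The remaining $w$ are covered by continuity.
\end{proof}

\begin{lemma}\label{la-common}
Let $U$ be an invariant immediate basin of $f$ and let $V=\varphi(\D)$ be a component of $F(f)$ with $f(V)\subset U$. Let $T_1,\dots,T_k\subset\T$ be arcs, not necessarily distinct. Then there is $n\in\N$ such that uncountably many accessible points $b\in\partial U$ can be written as
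\[
b=f^n(b_1)=\dots=f^n(b_k),
\]
with distinct points $b_j=\varphi(\theta_j)$, where $\theta_j\in T_j$.
\end{lemma}
\begin{proof}
By Lusin's theorem, $T_j$ contains a compact set $T_j'$ of positive measure on which the angular limit of $\varphi$ is finite and continuous. Since harmonic measure has no atoms, we can shrink the $T_j'$ so that the compact sets $E_j=\varphi(T_j')$ are pairwise disjoint. By Fatou's theorem there are $z_j\in V$ with $\omega(z_j,E_j,V)>1-1/(2k)$. We have $f^n(E_j)\subset\partial U$, and the subordination principle \cite[Theorem~4.3.8]{Ransford} gives
\[
1-\omega(f^n(z_j),f^n(E_j),U)<\frac1{2k}.
\]
The hyperbolic distance in $U$ between $f^n(z_j)$ and $f^n(z_1)$ tends to $0$. In the parabolic case this is seen in a petal on which $f$ is conjugate to $w\mapsto w+1$ in a right half-plane. For large $n$, Harnack's inequality thus yields $1-\omega(f^n(z_1),f^n(E_j),U)<1/k$ for all $j$. Hence $\bigcap_j f^n(E_j)$ has positive harmonic measure and is uncountable. Its points are accessible, being images of accessible points.
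\end{proof}

\begin{lemma}\label{la-curve}
Let $f$ be as in Theorem~\ref{thm2}. There is a simple polygonal curve $\sigma_1$ tending to $\infty$ such that $f\to\infty$ along $\sigma_1$ and $f(\sigma_1)\cap\sigma_1=\emptyset$.
\end{lemma}
\begin{proof}
By hypothesis there are $M>0$ and a sequence of disks $D_j$ tending to $\infty$ such that $D_j\cap D_{j+1}\neq\emptyset$ and $|f|<M$ on each $D_j$. By Iversen's theorem \cite[Chapter~XI]{Nevanlinna}, every component of $f^{-1}(D_j)$ has dense image in $D_j$. We can therefore successively choose components $W_j$ of $f^{-1}(D_j)$ with $W_j\cap W_{j+1}\neq\emptyset$. These tend to $\infty$, since their images do. Take a polygonal curve that runs through $W_1,W_2,\dots$ in turn. Remove its loops, and remove an initial part so that $|f|>M$ on the remaining curve $\sigma_1$. Then $f(\sigma_1)$ is contained in $\bigcup_jD_j$, while $\sigma_1$ is disjoint from this set.
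\end{proof}

\begin{proposition}\label{prop-wind}
Let $f$ be as in Theorem~\ref{thm2}, let $U$ be an invariant immediate basin and let $Z\subset\C$ be countable. Then there are an accessible point $a\in\partial U\setminus Z$ and an orientation preserving homeomorphism $\psi\colon\C\to\C$ with $\psi(a)=0$ such that the following holds. If $U'$ is an invariant immediate basin or an invariant Siegel disk, then each continuous branch of $\arg\psi$ on $U'$ is bounded.
\end{proposition}
\begin{proof}
By Lemma~\ref{la-common} there are $n\in\N$ and accessible points $a,a_1,a_2\in\partial U$ with $a_1\neq a_2$ and $f^n(a_1)=f^n(a_2)=a$, where $a$ is neither periodic nor in $Z$. The three points are then distinct. Since $f^n$ is bounded on the same curve as $f$, we may assume that $n=1$.

Fix a point of $U$ and let $\rho,\rho_1,\rho_2$ be geodesic rays from it to $a,a_1,a_2$, endpoints included. Their union is a tree, so it does not separate the plane. We choose a simple curve $\sigma$ which starts at $a$, runs along all of $\rho$, then avoids both this tree and the discrete set $f^{-1}(a)$, and eventually coincides with the curve $\sigma_1$ of Lemma~\ref{la-curve}. We apply the Schoenflies theorem for finite trees to $\sigma\cup\rho_1\cup\rho_2\cup\{\infty\}$. It gives an orientation preserving homeomorphism $\psi$ of $\C$ which maps $\sigma$ onto $[0,\infty)$ and $\rho_1,\rho_2$ onto straight segments.

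We record two bounds. First, the curve $\psi\circ f\circ\sigma$ does not pass through $0$, and by Lemma~\ref{la-curve} it eventually avoids $[0,\infty)$. Hence a continuous argument along it has finite oscillation, say $2\pi C_1$. Second, for $j=1,2$ the function $\arg((w-\psi(a_j))/w)$ has a bounded branch in the complement of the polygonal arc $\psi(\rho\cup\rho_j)$. The set $U'\setminus(\rho\cup\rho_j)$ is dense in $U'$ and has at most two components. So there is a constant $C_2$ such that the continuous branches of
\begin{equation}\label{w1}
\arg\frac{\psi(z)-\psi(a_j)}{\psi(z)}
\end{equation}
on the simply connected domain $U'$ have oscillation at most $2\pi C_2$.

Let $A$ be a continuous branch of $\frac1{2\pi}\arg\psi$ on $U'$. Let $K_0$ be a relatively compact subdomain of $U'$ which meets $f(K_0)$, and put $K=\bigcup_{n\geq0}f^n(K_0)$. This is a domain with $f(K)\subset K$. The oscillation $M$ of $A$ on $K$ is finite. In the attracting and Siegel cases, $K$ is relatively compact in $U'$. In the parabolic case, $\bigcup_{n\geq n_0}f^n(K_0)$ is connected, and for large $n_0$ it lies in a small disk about the parabolic point, which is different from $a$. It suffices to bound $M$ independently of $K_0$.

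Suppose that $M>4$. The interval $A(K)$ contains integers $m$ and $m+k$ with $k\geq M-3$. There is thus a simple arc $\gamma\subset K$ along which $A$ goes from $m$ to $m+k$ and takes these two values only at the endpoints. The endpoints lie on $\sigma\setminus\{a\}$. We join them by a subarc $\tau$ of $\sigma$ and obtain a closed curve $c$ which avoids $f^{-1}(a)$.

We have $\ind(c,a)=k$. Since $\psi(\tau)$ is a segment of the positive real axis, \eqref{w1} changes by less than $\pi$ along $\tau$. Therefore
\[
\ind(c,a_j)\geq k-C_2-1\quad\text{for}\ j=1,2.
\]
By Lemma~\ref{la-pos}, applied to $\psi(\gamma)$, no winding number of $c$ is negative. Counting zeros with multiplicity, we deduce from the argument principle that
\[
\ind(f\circ c,a)=\sum_{f(w)=a}\ind(c,w)\geq 2(k-C_2-1)\geq 2M-2C_2-8 .
\]
On the other hand, $f(\gamma)\subset K$ and $\tau\subset\sigma$, so that $\ind(f\circ c,a)\leq M+C_1$. Hence $M\leq C_1+2C_2+8$.
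\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{proof2}
All three parts are proved by contradiction, using the following construction. Let $\xi_1,\xi_2\in\T$ be distinct and let $x_1\in X_{\xi_1}$ and $x_2\in X_{\xi_2}$. We denote the components of $\T\setminus\{\xi_1,\xi_2\}$ by $T^+$ and $T^-$ and consider two situations:
\begin{itemize}
\item[(i)] $x_1=x_2$;
\item[(ii)] $(a)$ holds for $V$, and $x_1,x_2\in\partial W$ for a domain $W$ disjoint from $V$.
\end{itemize}
We put $\Delta_j=\overline{D(x_j,\varepsilon)}$, so that $\Delta_1=\Delta_2$ in case (i).

\begin{lemma}\label{la-jordan}
Let $\mathcal F$ be a non-empty finite family of geodesics $\beta$ of $\D$, each joining $T^+$ to $T^-$, such that $x_1,x_2\notin\overline{\varphi(\beta)}$. Then for all small $\varepsilon>0$ there is a Jordan curve $\Gamma$ which each $\varphi(\beta)$ meets exactly once, crossing it transversally. It consists of a geodesic arc $\gamma\subset V$, a chord of each $\Delta_j$ and, in case {\rm(ii)}, an arc $\gamma'\subset W$.
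\end{lemma}
\begin{proof}
Choose $r<1$ such that the geodesic from $\xi_1$ to $\xi_2$ crosses every $\beta\in\mathcal F$ in $D(0,r)$. Take $\varepsilon$ so small that the $\Delta_j$ miss $\varphi(\overline{D(0,r)})$ and all the sets $\overline{\varphi(\beta)}$. In case (ii), we use $(a)$ to require in addition that $\Delta_1\cap\Delta_2=\emptyset$ and that $\varphi^{-1}(V\cap\Delta_j)$ lies on the same side of each $\beta$ as $\xi_j$.

Choose $\zeta_j\in\D$ with $\varphi(\zeta_j)\in\Delta_j$, and so close to $\xi_j$ that the geodesic segment from $\zeta_1$ to $\zeta_2$ still crosses each $\beta$ in $D(0,r)$. Starting from its part in $D(0,r)$, follow this segment in both directions until its image first meets $\Delta_1\cup\Delta_2$. The image of the resulting arc is $\gamma$. In case (i) we close $\gamma$ by a chord. In case (ii), $\gamma$ joins $\partial\Delta_1$ to $\partial\Delta_2$. The domain $W$ contains a simple arc $\gamma'$ which joins these circles and otherwise avoids the disks. We connect $\gamma$ and $\gamma'$ by two chords.
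\end{proof}

\begin{proof}[Proof of $(a)$ and $(b)$]
If $(a)$ fails, then $\varphi^{-1}$ has two different cluster values at a point of $\partial V$, and we are in situation (i). If $(a)$ holds and $(b)$ fails, we are in situation (ii) with $W=V'$. In situation (i) we put $V'=V$. Passing to an iterate, we may assume that $f(V)\subset U$ and $f(V')\subset U'$, where $U$ and $U'$ are invariant components of $F(f)$.

Let $Z$ be the union of the orbits of $x_1$ and $x_2$, and take $a$ and $\psi$ from Proposition~\ref{prop-wind}. Let $2\pi M$ bound the oscillation of $\arg\psi$ on $U$ and on $U'$, and fix an integer $k>2M+3$. We apply Lemma~\ref{la-common} to $k$ copies of $T^+$ and $k$ copies of $T^-$. This gives $n\in\N$, an accessible point
\[
b\in\partial U\setminus\{a,f^n(x_1),f^n(x_2)\},
\]
and $2k$ distinct points $b_j^\pm=\varphi(\theta_j^\pm)$ with $\theta_j^\pm\in T^\pm$ and $f^n(b_j^\pm)=b$. None of these points equals $x_1$ or $x_2$. So Lemma~\ref{la-jordan} applies to the geodesics from $\theta_j^+$ to $\theta_l^-$, where $1\leq j,l\leq k$. The curve $\Gamma$ separates each $b_j^+$ from each $b_l^-$, and thus it surrounds at least $k$ of these points. Orienting it positively, we obtain
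\begin{equation}\label{s1}
\ind(f^n\circ\Gamma,b)\geq k .
\end{equation}
Here $\varepsilon$ is chosen so small that $\psi(f^n(\Delta_j))$ lies in a disk not containing $0$, and that $f^n(\Delta_j)$ misses $\beta_0\cup\{a,b\}$, where $\beta_0$ is a geodesic of $U$ from $a$ to $b$.

Replace $f^n\circ\gamma$ by the geodesic segment of $U$ with the same endpoints, and do the same with $f^n\circ\gamma'$ if it is present and $U'=U$. This does not change the winding numbers about $a$ and $b$. The endpoints of these segments are not on $\beta_0$, so each segment meets $\beta_0$ at most once, and transversally. The rest of the curve misses $\beta_0$. Hence \eqref{s1} gives $\ind(f^n\circ\Gamma,a)\geq k-2$.

However, $\arg\psi$ changes by at most $2\pi M$ along each of $f^n\circ\gamma$ and $f^n\circ\gamma'$, and by at most $\pi$ along the image of each chord. Thus $k-2\leq 2M+1$, a contradiction.
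\end{proof}

\begin{proof}[Proof of $(c)$]
Let $W$ be a component of $\C\setminus\overline V$. Then $\partial W\subset\partial V$. If $\Theta$ is not constant on $\partial W$, we are in situation (ii). Choose any $\theta^\pm\in T^\pm$ and let $\beta$ be the geodesic joining them. By $(a)$, the closed sets $X_{\theta^\pm}$ contain neither $x_1$ nor $x_2$. So Lemma~\ref{la-jordan} applies to $\beta$, and for small $\varepsilon$ the curve $\Gamma$ misses $X_{\theta^\pm}$.

The crossing point divides $\varphi(\beta)$ into two halves, which lie on different sides of $\Gamma$. By Lemma~\ref{la-BW}, each half forms, together with the corresponding set $X_{\theta^\pm}\cup\{\infty\}$, a connected set that misses $\Gamma$. Hence both halves lie in the exterior of $\Gamma$, which is absurd.

We may thus extend $\Theta$ to $W$ by its value on $\partial W$. If $z\in W$ and $x\in\partial V$, then the segment $[z,x]$ contains a point $x'\in\partial W$. We have $\Theta(z)=\Theta(x')$ and $|x'-x|\leq|z-x|$. This shows that the extension is continuous.
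\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $\partial V$ has non-empty interior in $J(f)$. Choose $m$ and an immediate basin $U$ with $f^m(V)\subset U$ and $f^m(U)\subset U$. The images of $\partial V$ under the iterates of $f^m$ lie in $\partial U$, and by Montel's theorem their union is dense in $J(f)$. Thus $\partial U=J(f)$.

Suppose that there is a basin component $V_1\neq U$. Part $(b)$, applied to $V_1$, shows that all of $\partial V_1=\partial V_1\cap\partial U$ corresponds to a single point of $\T$. This is impossible, since finite angular limits exist almost everywhere. So $U=V$ is the only basin component. In particular, $f(V)\subset V$ and $f^{-1}(V)\subset V$.
\end{proof}

\section{Inverse branches}\label{branches}
From now on $f$ and $U$ are as in Theorem~\ref{thm1}, and $S:=\overline{\sing(f^{-1})}$. The singular values of $f^m$ lie in $\bigcup_{j=0}^{m-1}f^j(S)$, so the hypothesis is inherited by the iterates. Also, $I(f^m)=I(f)$. We may therefore assume that $f(U)\subset U$ and, after a translation, that $0\in U$. Let $\varphi\colon\D\to U$ be conformal with $\varphi(0)=0$, let $g$ and $\zeta_0$ be as in \S\ref{prelim}, and let $\Theta\colon\C\to\overline\D$ be the map from Theorem~\ref{thm2}\,$(c)$.

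Since $S$ is compact and has no limit point on $\partial U$, the set $S\cap\partial U$ is finite and the sets $S\cap U$ and $S\setminus\overline U$ are compact. The last one meets only finitely many components of $\C\setminus\overline U$. Hence
\begin{equation}\label{Xi}
\Xi:=(\Theta(S)\cup\{\zeta_0\})\cap\T\quad\text{is finite.}
\end{equation}

By a \emph{cap} we mean a bounded Jordan domain $N$ which is symmetric with respect to $\T$. Then $N\cap\T$ is an arc and $0\notin N$. We put
\[
N^+:=N\cap\D\quad\text{and}\quad\Omega(N):=\Theta^{-1}(N).
\]
If $h\colon N^+\to\D\setminus\{0\}$ is a branch of $g^{-n}$, then $|h(\zeta)|\to1$ as $|\zeta|\to1$. By reflection, $h$ extends to a univalent function in $N$, which we call a \emph{branch of $g^{-n}$ in $N$}.

\begin{lemma}\label{la-branch}
If $N$ is a cap, then $\Omega(N)$ is a simply connected domain not containing $0$. Suppose that $N\cap\Theta(S)=\emptyset$ and that $h$ is a branch of $g^{-1}$ in $N$. Then $\varphi\circ h\circ\varphi^{-1}$ extends to a branch $H$ of $f^{-1}$ in $\Omega(N)$, and
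\begin{equation}\label{b1}
\Theta\circ H=h\circ\Theta .
\end{equation}
Moreover, if $x\in\overline U$ and $\Theta(x)\in h(N)$, then $f(x)\in\Omega(N)$ and $H(f(x))=x$.
\end{lemma}
\begin{proof}
The set $\Omega=\Omega(N)$ is open, and $0\notin\Omega$ since $\Theta(0)=0$. The set $\Omega\cap\overline U$ lies between $\varphi(N^+)$ and its closure, so it is connected. The rest of $\Omega$ consists of components of $\C\setminus\overline U$ whose boundaries lie in $\Omega\cap\overline U$. Thus $\Omega$ is connected.

In the same way, Lemma~\ref{la-BW} shows that $\Theta^{-1}(\xi)\cup\{\infty\}$ is connected for all $\xi\in\T$. The complement of $\Omega$ in the sphere is the union of these sets over $\xi\in\T\setminus N$ and of the connected set $\varphi(\D\setminus N)$, which accumulates on them. So this complement is connected, and $\Omega$ is simply connected.

If $N\cap\Theta(S)=\emptyset$, then $\Omega\cap S=\emptyset$, and $H$ exists by the monodromy theorem. Equation \eqref{b1} holds in $\varphi(N^+)$ and, by continuity, in $\Omega\cap\overline U$. Let $W\subset\Omega$ be a component of $\C\setminus\overline U$. Since $f(\overline U)\subset\overline U$, the connected set $H(W)$ misses $\overline U$. Both sides of \eqref{b1} are therefore constant on $W$, and they agree on $\partial W$. This proves \eqref{b1}.

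For the last claim, take $z_j\in U$ with $z_j\to x$. For large $j$ we have $\Theta(f(z_j))=h^{-1}(\Theta(z_j))$ and $H(f(z_j))=z_j$. Now let $j\to\infty$.
\end{proof}

\section{Dynamics on the impressions}\label{impressions}
A \emph{system} consists of pairwise disjoint caps $N_1,\dots,N_q$ which miss $\Theta(S)$, and a finite family $\mathcal H$ of branches of $g^{-1}$. Each $h\in\mathcal H$ is defined in some $N_i$ and maps it to a relatively compact subset of some $N_j$. The \emph{limit set} of the system consists of all $\xi\in\T$ for which there are points $\xi_n\in\T$ and maps $h_n\in\mathcal H$ with
\begin{equation}\label{i0}
\xi_0=\xi\quad\text{and}\quad\xi_n=h_n(\xi_{n+1})\quad\text{for}\ n\geq0 .
\end{equation}
Only the singular values have to be avoided here. Their orbits may enter the domains $\Omega(N_i)$, since \eqref{b1} guarantees that the chosen branches can be composed.

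\begin{proposition}\label{prop-imp}
For every system there is $R_0>0$ such that the following holds for all $\xi$ in its limit set.
\begin{itemize}
\item[$(a)$] The iterates of $f$ tend to $\infty$ uniformly on $X_\xi\setminus D(0,R_0)$.
\item[$(b)$] The set $X_\xi\setminus I(f)$ consists of exactly one point. This point has a bounded orbit and is the angular limit $\varphi(\xi)$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose caps $N_j'$ with $\overline{N_j'}\subset N_j$ whose union contains the images of all $h\in\mathcal H$. Put
\[
\Omega_j=\Omega(N_j),\quad Y_j=\Theta^{-1}\big(\overline{N_j'}\big),\quad U_j=\varphi(N_j'\cap\D)\quad\text{and}\quad Y=\bigcup_{j=1}^qY_j .
\]
Then $U_j\subset Y_j\subset\Omega_j$, and $Y_j$ is closed in $\C$. By Lemma~\ref{la-branch} there is a branch $\ell$ of the logarithm on $\bigcup_j\Omega_j$. It is bounded on bounded subsets of $Y$.

Let $H\colon\Omega_i\to\Omega_j$ correspond to $h\in\mathcal H$. We claim that there is a constant $C$ such that
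\begin{equation}\label{i1}
|\ell(H(z))|\leq\frac12|\ell(z)|+C\quad\text{for}\ z\in\overline{U_i} .
\end{equation}
Let $R$ be as in Lemma~\ref{la-EL} and take $R_1\geq Re^{8\pi}$ so large that $D(0,R_1)$ meets $U_i$. For $|z|\leq R_1$ the claim follows from compactness. For $z\in\Omega_i$ with $|z|>R$, the germ of $\ell\circ H\circ\exp$ at $\ell(z)$ extends to a function $G_z$ as in Lemma~\ref{la-EL}. The map $z\mapsto G_z$ is locally constant, so it takes only finitely many values on the compact set $Y_i\cap\partial D(0,R_1)$. Every point of $U_i\setminus D(0,R_1)$ can be joined to this set by a path in $U_i\setminus D(0,R_1)$. So for all these points $z$ we have $\ell(H(z))=G(\ell(z))$, with $G$ from a finite list. Since $|G'(w)|\leq1/2$ for $\re w\geq\log R_1$, we obtain \eqref{i1} in $U_i$ and hence in $\overline{U_i}$. As $\mathcal H$ is finite, one constant $C$ serves for all $H$.

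Let $\xi_n$ and $h_n$ be as in \eqref{i0}, let $H_n$ correspond to $h_n$, and define $i(n)$ by $\xi_n\in N'_{i(n)}$. Let $x\in X_\xi$ and $x_n=f^n(x)$. By Lemma~\ref{la-branch} we have $x_n\in X_{\xi_n}\subset\overline{U_{i(n)}}$ and $x_n=H_n(x_{n+1})$. Thus \eqref{i1} yields
\[
|\ell(x_n)|-2C\geq2^n(|\ell(x)|-2C).
\]
If $|x|\geq R_0:=e^{2C+1}$, then $|\ell(x_n)|\geq2^n$. Since $\ell$ is bounded on bounded subsets of $Y$, part $(a)$ follows. Applying it to the points $\xi_n$, we see that the orbit of a point of $X_\xi\setminus I(f)$ stays in $Y\cap D(0,R_0)$.

By \eqref{b1}, none of the maps $H\colon\Omega_i\to\Omega_j$ is surjective. So by the Schwarz--Pick lemma there is, for each compact set $Q\subset Y$, a constant $\kappa<1$ such that the hyperbolic distances satisfy
\begin{equation}\label{i2}
d_{\Omega_j}(H(z),H(z'))\leq\kappa\,d_{\Omega_i}(z,z')\quad\text{for}\ z,z'\in Q\cap\Omega_i .
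\end{equation}
With $Q=Y\cap\overline{D(0,R_0)}$, this shows that the distance of any two points of $X_\xi\setminus I(f)$ is $O(\kappa^n)$ for all $n$. Hence there is at most one such point.

To find one, fix points $p_j\in U_j$. Let $\alpha_n$ be a path in $U_{i(n)}$ from $p_{i(n)}$ to $H_n(p_{i(n+1)})$, chosen to depend only on $h_n$. Then only finitely many different paths occur. By \eqref{i1}, the function $|\ell|$ is uniformly bounded on the paths $(H_m\circ\dots\circ H_{n-1})(\alpha_n)$, where $0\leq m\leq n$. So these paths lie in one compact set $Q\subset Y$. For $m=0$ they fit together to form a curve in $U$, and by \eqref{i2} their diameters are $O(\kappa^n)$. This curve therefore converges to a point $x$, and the orbit of $x$ lies in $Q$.

The maps in $\mathcal H$ contract the hyperbolic metrics of the caps uniformly, so the sets $(h_0\circ\dots\circ h_{n-1})(N'_{i(n)})$ shrink to $\xi$. Hence the preimage of our curve under $\varphi$ ends at $\xi$. We conclude that $x=\varphi(\xi)\in X_\xi$.
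\end{proof}

\section{Proof of Theorem \ref{thm1}: Existence}\label{proof1a}
We have to find a system with a large limit set. As in the work of Przytycki and Zdunik \cite{PZ}, contracting branches are obtained from recurrence.

Let $P$ be the closure of the forward orbit under $g$ of the compact set $\Theta(S\cap U)\cup\{0\}$. Then $\zeta_0\in P\subset\D\cup\{\zeta_0\}$. We choose disks $B$ and $B^*$, both orthogonal to $\T$, with $\overline B\subset B^*$ and $B^*\cap P=\emptyset$. Each $g^n$ is a covering over $B^*\cap\D$, so all branches of $g^{-n}$ are defined in $B^*$. Fix $\zeta_*\in B\cap\D$.

\begin{lemma}\label{la-typical}
For almost all $\xi\in\T$ there are branches $h_j$ of $g^{-n_j}$ in $B^*$, with $n_j\to\infty$, such that $\xi\in h_j(B)$, $\diam h_j(B)\to0$, and $h_j(\zeta_*)\to\xi$ non-tangentially.
\end{lemma}
\begin{proof}
By Lemma~\ref{la-rec}, for almost all $\xi$ there are $n_j\to\infty$ such that the radial limit of $g^{n_j}$ at $\xi$ lies in $B$. There is then a branch $h_j$ with $h_j(g^{n_j}(r\xi))=r\xi$ for all $r$ close to $1$. Hence $\xi\in h_j(B)$. Since $g^n\to\zeta_0\neq\zeta_*$ locally uniformly, we have $|h_j(\zeta_*)|\to1$. As $h_j$ maps $B\cap\D$ into $\D$, Koebe's theorems give constants $C$ and $C'$ with
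\[
|\xi-h_j(\zeta_*)|\leq\diam h_j(B)\leq C|h_j'(\zeta_*)|\leq C'(1-|h_j(\zeta_*)|).\qedhere
\]
\end{proof}

We apply the lemma to two different points of $B\cap\T$. This gives two branches which map $\overline B$ to disjoint subsets of $B$. Replacing them by suitable iterates, we obtain two such branches $\eta_1,\eta_2$ of the same map $g^{-m}$. For a word $w=w_1\dots w_r$ in the symbols $1$ and $2$, put
\[
N_w=(\eta_{w_1}\circ\dots\circ\eta_{w_r})(B).
\]
The diameters of these caps tend to $0$ uniformly as $r\to\infty$. So they define an embedding of $\{1,2\}^\N$ into $\T$.

For even $L\in\N$, let $\Sigma_L$ consist of the infinite concatenations of the blocks $1^L2$ and $1^{L+1}2$, together with all their shifts. The sets $\Sigma_L$ are compact, shift invariant and pairwise disjoint. Let $S_m$ be the closure of the set of singular values of $f^m$. By \eqref{Xi}, applied to $f^m$, the compact set $\Theta(S_m)$ meets $\T$ in finitely many points. We can thus fix $L$ such that the image $\Lambda\subset\T$ of $\Sigma_L$ misses $\Theta(S_m)$.

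Let $r$ be large and consider the caps $N_w$ for the words $w$ of length $r$ which occur in $\Sigma_L$. They are pairwise disjoint and miss $\Theta(S_m)$. Let $\mathcal H$ consist of the restrictions of $\eta_i$ to $N_w$ for which the word $iw$ occurs in $\Sigma_L$. The image $N_{iw}$ is relatively compact in $N_{iw_1\dots w_{r-1}}$. We have thus obtained a system for $f^m$ whose limit set contains $\Lambda$. Since $I(f^m)=I(f)$, Proposition~\ref{prop-imp} shows that
\begin{equation}\label{e1}
X_\xi\setminus I(f)\ \text{consists of exactly one point for each}\ \xi\in\Lambda .
\end{equation}
The set $\Lambda$ contains the Cantor set generated by the conformal contractions $\eta_1^L\circ\eta_2$ and $\eta_1^{L+1}\circ\eta_2$. So it has positive dimension, and hence positive capacity.

Let $\xi\in\Lambda$. By Lemma~\ref{la-BW} and \eqref{e1}, the set $X_\xi\cup\{\infty\}$ is a non-degenerate continuum. By the boundary bumping theorem, it has a non-degenerate subcontinuum $K$ which contains $\infty$ and avoids the point in \eqref{e1}. By the same theorem, the components of $K\setminus\{\infty\}$ are unbounded. They are closed connected subsets of $\partial U\cap I(f)$. Since $\Lambda$ is uncountable and the sets $X_\xi$ are disjoint, this proves the first statement of Theorem~\ref{thm1}.

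\section{Proof of Theorem \ref{thm1}: Density}\label{proof1b}
Let $\Delta$ be an open disk which meets $\partial U$. The postsingular set may be dense in $\partial U$, so we cannot rely on pulling back a neighborhood of a given boundary point univalently. Instead we use that $\Lambda$ has positive capacity. For a related use of capacity, see \cite{RS}.

Since $\Delta$ has positive harmonic measure, there is a point $\xi$ as in Lemma~\ref{la-typical} with $\varphi(\xi)\in\Delta$. Let $h_j$ be the corresponding branches. Let $\chi\colon\D\to B^*\cap\D$ be conformal with $\chi(0)=\zeta_*$. Its inverse extends conformally across $B^*\cap\T$, so $E=\chi^{-1}(\Lambda)$ has positive capacity. The functions $\Phi_j=\varphi\circ h_j\circ\chi$ map $\D$ univalently into $U$, and $\Phi_j(0)\to\varphi(\xi)\in\partial U$. By Koebe's one quarter theorem, $\Phi_j'(0)\to0$.

Lemma~\ref{la-cap} now shows that, for large $j$, the function $\Phi_j$ has an angular limit in $\Delta$ at some point of $E$. Hence there is $\theta\in\Lambda$ such that
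\[
X_{h_j(\theta)}\cap\Delta\neq\emptyset .
\]
Since $g^{n_j}(\zeta)\to\theta$ as $\zeta\to h_j(\theta)$, we have $f^{n_j}(X_{h_j(\theta)})\subset X_\theta$. By \eqref{e1}, the non-escaping points of $X_{h_j(\theta)}$ lie in the preimage of a single point under $f^{n_j}$. So only finitely many of them are in $\Delta$.

By Lemma~\ref{la-BW} and boundary bumping, $X_{h_j(\theta)}\cap\Delta$ contains a non-degenerate continuum. It therefore also contains one which avoids these finitely many points. This continuum lies in $\Delta\cap\partial U\cap I(f)$, and \eqref{dim} follows. \qed

\section{Proof of Theorem \ref{thm3}}\label{proof3}
We may again assume that $p=1$, and we take $\Xi$ from \eqref{Xi}. Put $x_n=f^n(x)$ and $\xi_n=\Theta(x_n)$, so that $\xi_n\notin\Xi$.

Let $N$ be a cap containing $\xi_{n+1}$ which misses $\Theta(S)$ and $g(0)$. Then $\Omega(N)$ is simply connected and misses $S$. So there is a branch $H$ of $f^{-1}$ in $\Omega(N)$ with $H(x_{n+1})=x_n$. Its image is a neighborhood of $x_n$ and thus contains a point $z\in U$, for which $f(z)\in\varphi(N^+)$. The connected subset $H(\varphi(N^+))$ of $F(f)$ contains $z$ and hence lies in $U$. So $H$ corresponds to a branch $h$ of $g^{-1}$ in $N$, and $h(\xi_{n+1})=\xi_n$ by \eqref{b1}.

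It follows that $g$ extends analytically to the points $\xi_n$ and that they form a cycle of $g$. This cycle does not contain the Denjoy--Wolff point, so it is repelling by the Julia--Wolff lemma. Small caps of suitable sizes about its points, with the branches just found, therefore form a system whose limit set contains $\xi_0$.

By Proposition~\ref{prop-imp}, the point $x$ is the only non-escaping point of $X_{\xi_0}$, and $x=\varphi(\xi_0)$ is accessible. Finally, \eqref{i2} shows that $x$ is an attracting fixed point of the composition of the inverse branches along its cycle. Thus $x$ is repelling. \qed

\end{document}
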